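\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\dn}{\mathrm{down}}

\begin{document}
\title{No-Regret Learning of Stable Matchings:\\ Perpetual Cycles and an Ordinal Remedy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether independent no-regret learners drive a two-sided market with unknown preferences to a stable matching. Etesami and Srikant proved that the exponential weight algorithm (EXP) does so in hierarchical markets, and conjectured that it does so in all markets. We disprove this conjecture. We construct a market of constant size with a unique stable matching in which, with probability arbitrarily close to one, EXP cycles forever and plays that matching in a vanishing fraction of rounds. We also show that the regret of EXP is exponential in the market size even in hierarchical markets. We then give a remedy for markets in which a rejected man learns how many better men proposed. We introduce an ordinal loss that turns stable matching into an exactly monotone problem. With a small bias added to this loss, \emph{arbitrary} no-regret learners reach the man-optimal stable matching of \emph{every} market in polynomial time. When the preferences must also be learned, exponential weights on the ordinal loss converge globally to a stable matching with arbitrarily high probability.
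\end{abstract}

\section{Introduction}

Many matching markets have no clearinghouse. Applicants approach the other side repeatedly, learn what they like from the matches they obtain, and learn what is within reach from the rejections. Stability is the standard prediction for such a market. The prediction is convincing only if ordinary learning behavior leads to it, without a protocol agreed upon in advance.

Etesami and Srikant \cite{ES} made this question precise. They viewed the market as a game among the men, whose pure Nash equilibria are the stable matchings, and let each man run the exponential weight bandit algorithm EXP. They proved global convergence in hierarchical markets and local convergence in all markets. The game is also weakly acyclic, so some improvement path to a stable matching is always available. They conjectured that EXP converges globally, with arbitrarily high probability, in every market. They also asked whether the exponential dependence on the market size in their regret bound is needed, and what richer feedback can achieve.

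In this work, we show that the conjecture is false. The obstacle is the way EXP weighs the value of a woman against the chance of being accepted by her. A man who was once accepted by an attractive woman keeps proposing to her long after she has become unavailable. Meanwhile his own stable partner is free, and she attracts another man in the same way. We construct a market in which this disturbance travels around a ring forever.

We then show how to remove the obstacle. A man should compare the length of the queue ahead of him with the probability that his current strategy selects a worse woman. This comparison uses only his ranking of the women, and under it every no-regret algorithm succeeds.

\subsection{Related Work}

Gale and Shapley \cite{GS} introduced stable matchings and the deferred acceptance (DA) algorithm. With known preferences, resolving blocking pairs one at a time can cycle \cite{Knuth}. Resolving them at random converges almost surely \cite{RV}, though possibly in exponential time \cite{Ack}. Randomization does not rescue EXP in the same way, because its cycle persists with probability close to one.

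For unknown preferences, the bandit model of \cite{LMJ} led to several decentralized algorithms with logarithmic or polylogarithmic regret. Some use observations of the other players' matches \cite{LRMJ,KL}, and others need structured preferences \cite{MMS}. Shah, Ferguson and Marden \cite{SFM} gave a completely uncoupled trial-and-error rule for general markets, with an asymptotic guarantee. Recently, Chen, Gao and Zhang \cite{CGZ} obtained $O(n^4\Delta^{-2}\log T)$ mismatched rounds without a common clock, using protocols that synchronize the players through their proposals. These rules are designed for the task and must be followed by everyone. Our subject is general-purpose learning, and our rates do not compete with those of such protocols.

Cycles with geometrically growing phases go back to Shapley's example for fictitious play \cite{Shapley,GH}. Our analysis uses the fact that EXP is mean-based in the sense of \cite{BMSW}. The ``rivals'' in our construction resemble the interrupters of Kesten \cite{Kesten}. Wu, Xu and Yao \cite{WXY} showed that dual averaging can be exponentially slow in dominance-solvable games, and Theorem~\ref{thm:slow} exhibits that effect in matching markets.

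Our ordinal loss is the slack in the linear description of stable matchings \cite{VV,Rothblum}. Its monotonicity is closely related to the primal-dual symmetry found by Roth, Rothblum and Vande Vate \cite{RRV}. A monotone formulation was sought in \cite{ES}, but was obtained only after adding a large regularizer that changes the equilibria. Our final algorithm also uses fixed-share mixing \cite{HW} and the optimistic rankings of \cite{LMJ}.

\subsection{Contributions and Organization}

Our results address the three questions left open in \cite{ES}.
\begin{itemize}
\item[(i)] We disprove the global convergence conjecture (Theorem~\ref{thm:cycle}). In a market with a unique stable matching, EXP has no limit and has linear regret. This holds for a broad class of parameter schedules, including both families proposed in \cite{ES}. For these families, the probability of convergence tends to \emph{zero} as the prescribed confidence tends to one.
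\item[(ii)] We prove that the factor $\Delta^{-\Theta(n)}$ in the regret of EXP in hierarchical markets is necessary (Theorem~\ref{thm:slow}).
\item[(iii)] Under the waiting list feedback of \cite{ES}, we give a monotone formulation of stable matching that needs no regularizer. We prove that arbitrary, possibly different, no-regret algorithms then reach the man-optimal stable matching in polynomial time (Theorem~\ref{thm:blackbox}).
\item[(iv)] Under the same feedback and with unknown preferences, we prove the conclusion of the conjecture for exponential weights on the ordinal loss, together with a regret bound polynomial in $n$ and $1/\Delta$ (Theorem~\ref{thm:ordinal}).
\end{itemize}

Section~\ref{sec:model} describes the model. Section~\ref{sec:slow} develops the basic estimates and proves the exponential lower bound. Section~\ref{sec:cycle} gives the counterexample, and Section~\ref{sec:ordinal} gives the positive results. Section~\ref{sec:concl} concludes. Two technical proofs are deferred to the appendix.

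\section{Problem Formulation}\label{sec:model}

\subsection{Matching Markets with Unknown Preferences}

Let $M$ and $W$ be sets of $n$ men and $n$ women. Each woman $w$ has a strict ranking $>_w$ of the men. Each pair $(m,w)$ has an unknown reward distribution on $[0,1]$ with mean $\mu_{mw}>0$. The means of a man are distinct and define his ranking $>_m$. We write $\Delta=\min_{m,\,w\ne w'}|\mu_{mw}-\mu_{mw'}|$.

A perfect matching $\pi:M\to W$ is \emph{stable} if there is no blocking pair, that is, no $(m,w)$ with $w>_m\pi(m)$ and $m>_w\pi^{-1}(w)$. In DA, a free man proposes to the best woman who has not rejected him, and she holds her best proposer so far. In whatever order the free men move, DA ends at the man-optimal stable matching $\pi^*$ \cite{GS,Knuth}. A market is \emph{hierarchical} if both sides can be numbered so that the $k$th man and the $k$th woman prefer each other to all partners with larger numbers.

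In round $t=1,2,\ldots$, every man proposes to one woman, and every woman accepts the best of that round's proposers. An accepted man receives an independent sample of his reward, and a rejected man receives zero. Under \emph{waiting list feedback}, used only in Section~\ref{sec:ordinal}, a man also learns how many better-ranked men proposed to the same woman. The \emph{regret} $R(T)$ is the expected number of rounds $t\le T$ in which the proposals do not form a stable matching.

\subsection{The EXP Algorithm}

Under EXP, man $m$ keeps estimated scores $\hat L^t_{mw}$, initially zero, and forms
\[
X^t_{mw}=\frac{\exp(\eta_t\hat L^{t-1}_{mw})}{\sum_{w'}\exp(\eta_t\hat L^{t-1}_{mw'})},\qquad
\hat X^t_{mw}=(1-\gamma_t)X^t_{mw}+\frac{\gamma_t}{n}.
\]
He draws $w$ from $\hat X^t_m$ independently of the others, proposes to her, and adds his reward divided by $\hat X^t_{mw}$ to her score. Here $\eta_t>0$ and $\gamma_t\in(0,1]$. We measure the randomness left in his choice by
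\[
\lambda(t)=\max\{\gamma_t,\ 1/(t\eta_t)\}.
\]

\begin{definition}
Let $\beta\in(0,1]$. A schedule $(\eta_t,\gamma_t)$ is \emph{$\beta$-regular} if $\gamma_t$ and $\lambda(t)$ are nonincreasing, $\lambda(t)\to0$, $t\lambda(t)$ is nondecreasing, and $\lambda(2t)\le2^{-\beta}\lambda(t)$ whenever $\lambda(t)<1$. Given also a market, we set
\begin{equation}\label{eq:p}
\tau=\min\{t:\lambda(t)\le4n\Delta\},\qquad
p=6n^2\sum_{j\ge0}\exp\Big(-\frac{\Delta^2\,2^j\tau\,\gamma_{2^j\tau}}{10^6n}\Big).
\end{equation}
\end{definition}

The number $p$ will bound the probability that the estimated scores are too noisy to resolve the gap $\Delta$. Two families of schedules are proposed in \cite{ES}, each with a confidence parameter $\delta$:
\begin{itemize}
\item[(A)] $\eta_t=t^{-1/2}$ and $\gamma_t=\min\{1,B\ln t/t\}$, with $\gamma_1=1$. Here $B=\frac{4n}{c}\ln\frac1\delta$ for a constant $c\le\Delta/8$.
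\item[(B)] $\eta_t=c_1t^{-a}/\ln(t/\sqrt\delta)$ and $\gamma_t=\min\{1,c_2t^{-b}\}$, with $a,b\in(0,1)$.
\end{itemize}
For small $\delta$, family (A) is $\frac12$-regular and family (B) is $\min\{b,\frac{1-a}2\}$-regular. In any fixed market with $4n\Delta<1$, both have $p\to0$ as $\delta\to0$. Indeed, for $t\ge\tau$ we have $t\gamma_t=B\ln t$ with $B\to\infty$ in (A), and $t\gamma_t=c_2t^{1-b}$ with $\tau\to\infty$ in (B).

\section{Exponential Regret in Hierarchical Markets}\label{sec:slow}

\subsection{Scores and Preliminaries}

The markets in this section and the next depend on a parameter $\theta\le c_0/n^2$, where $c_0$ is a small absolute constant. Their gap is $\Delta=\theta^3$, and we put
\[
\epsilon=\theta^2,\qquad \kappa=\Delta/100.
\]
We assume $p<1$, since otherwise there is nothing to prove. Then \eqref{eq:p} gives $\kappa\tau\ge10^4$, so rounding times to integers is harmless.

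To specify a market, we list a few women for each man, with their means in parentheses. His unlisted women get distinct means in $\{\frac1{10n},\ldots,\frac n{10n}\}$. For each woman we list the top of her ranking, and the rest is arbitrary. The reward distributions are arbitrary with the given means. Both markets contain the following \emph{trigger}:
\begin{equation}\label{eq:trigger}
\begin{aligned}
&q_0:\ g_0\,(1), &\quad& q_1:\ g_1\,(1),\ g_2\,(1-\theta^3),\\
&g_0:\ q_0, && g_1:\ q_0,q_1,\qquad g_2:\ q_1,q_2.
\end{aligned}
\end{equation}

Let $P_{mw}(t)$ be the number of rounds up to $t$ in which $m$ proposes to $w$. The \emph{score} $Y_{mw}(t)$ is $\mu_{mw}$ times the number of rounds up to $t$ in which no man $m'>_wm$ proposes to $w$. Unlisted women have score at most $t/10$.

\begin{definition}
At time $t$, woman $w$ is \emph{excluded} for $m$ if $Y_{mw}(t)<\max_{w'}Y_{mw'}(t)-\epsilon t$. She is \emph{forced} for $m$ if all other women are excluded for him. A round is \emph{typical} if no man proposes to a woman excluded for him.
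\end{definition}

The first lemma reduces the analysis of EXP to a deterministic problem.

\begin{lemma}\label{lem:omega}
There is an event $\Omega$ of probability at least $1-p$ on which the following hold for all $m,w,t$.
\begin{itemize}
\item[(a)] Both $|\hat L^t_{mw}-Y_{mw}(t)|$ and $|P_{mw}(t)-\sum_{s\le t}\hat X^s_{mw}|$ are at most $\kappa\max\{t,\tau\}$.
\item[(b)] If $t>\tau$ and $w$ is excluded for $m$, then $X^t_{mw}\le e^{-\epsilon/(2\lambda(t))}$.
\item[(c)] At most $\epsilon t$ rounds in $(\tau,t]$ are not typical.
\end{itemize}
\end{lemma}

The second lemma says that $q_1$, whose two options are nearly tied, is still making mistakes when everyone else has become accurate. It also says that he essentially stops soon afterwards. Both lemmas are proved in the appendix.

\begin{lemma}\label{lem:trigger}
On $\Omega$, the following hold.
\begin{itemize}
\item[(a)] $P_{q_1g_2}(\tau)\ge\tau/(8n)$.
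\item[(b)] Let $\tau'=\lceil\tau/\sqrt\theta\,\rceil$. If $\theta$ is small enough in terms of $n$ and $\beta$, then $P_{q_1g_2}(t)\le P_{q_1g_2}(\tau')+\epsilon t$ for all $t\ge\tau'$.
\end{itemize}
\end{lemma}

\subsection{The Lower Bound}

\begin{theorem}\label{thm:slow}
For every $n\ge4$ and $\theta\le c_0/n^2$, there is a hierarchical market with gap $\Delta=\theta^3$ in which EXP, under any $\beta$-regular schedule, has
\[
R(T)\ge\frac{1-p}{2}\,T_0\qquad\text{for all } T\ge T_0:=\tau\,\Delta^{-(n-3)/6}.
\]
\end{theorem}
\begin{proof}
Extend \eqref{eq:trigger} to men $q_0,\ldots,q_{n-1}$ and women $g_0,\ldots,g_{n-1}$. For $2\le i\le n-2$, man $q_i$ lists $g_i\,(1)$ and $g_{i+1}\,(1-\theta)$. Man $q_{n-1}$ lists $g_{n-1}\,(1)$. Each $g_i$ with $i\ge1$ lists $q_{i-1},q_i$. The market is hierarchical, and its only stable matching pairs $q_i$ with $g_i$.

Let $t_i=\tau\theta^{-(i-1)/2}$. We show by induction that, on $\Omega$, $P_{q_ig_{i+1}}(t_i)\ge t_i/(8n)$ for $1\le i\le n-2$. The case $i=1$ is Lemma~\ref{lem:trigger}(a). For $i\ge2$ and $t\in(t_{i-1},t_i]$,
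\[
Y_{q_ig_{i+1}}(t)-Y_{q_ig_i}(t)=P_{q_{i-1}g_i}(t)-\theta t\ge\frac{t_{i-1}}{8n}-\theta t\ge\theta t>\epsilon t,
\]
because $\sqrt\theta\le1/(16n)$. So $g_{i+1}$ is forced for $q_i$ throughout this interval. By Lemma~\ref{lem:omega}(c), he proposes to her in at least $t_i/2$ rounds, which completes the induction. For $i=n-2$ we have $t_i=T_0$, and none of these $T_0/2$ rounds is stable.
\end{proof}

\begin{remark}
For family (A) with $\delta=1/T$, the bound in \cite{ES} has the leading term $\tilde O(n^3(8/\Delta)^{n+2}\log T)$ in this market. For that schedule $\tau\ge\ln T$. Moreover, $p\le1/2$ and $T\ge T_0$ once $\ln T$ exceeds a fixed polynomial in $n/\Delta$. Theorem~\ref{thm:slow} then gives $R(T)\ge\frac14\Delta^{-(n-3)/6}\ln T$.
\end{remark}

\section{Perpetual Cycling in General Markets}\label{sec:cycle}

\subsection{The Market}

Let $K$ be a constant to be chosen, and read the indices of $m_i,r_i,w_i,h_i$ modulo $K$. The market $\mathcal M(\theta)$ has $n=2K+4$ agents on each side. It consists of the trigger \eqref{eq:trigger} and the following lists:
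\[
\begin{array}{l|l}
\text{Men} & \text{Women}\\ \hline
q_2:\ g_2\,(1),\ w_0\,(1-\theta) & g_3:\ m_0,\ q_3\\
q_3:\ g_3\,(1) & w_0:\ q_2,\ m_0,\ r_0,\ m_1\\
m_0:\ w_{K-1}\,(1),\ w_0\,(1/3),\ g_3\,(1/4) & w_i:\ m_i,\ r_i,\ m_{i+1}\quad(i\ne0)\\
m_i:\ w_{i-1}\,(1),\ w_i\,(1/3)\quad(i\neq0) & h_i:\ r_i\\
r_i:\ w_i\,(1),\ h_i\,(2/3) &
\end{array}
\]

This market has a unique stable matching. Stability successively forces the pairs $(q_0,g_0)$, $(q_1,g_1)$ and $(q_2,g_2)$. Among the remaining men, $w_i$ ranks $m_i$ first, so $m_i$ gets $w_i$ or $w_{i-1}$. The men $m_i$ therefore take all the women $w_i$. If $w_i$ had $m_{i+1}$, then $(r_i,w_i)$ would block. Hence the remaining pairs are $(m_i,w_i)$, $(r_i,h_i)$ and $(q_3,g_3)$.

We call $r_i$ the \emph{rival} at $w_i$. The analysis has three steps.
\begin{itemize}
\item Man $q_2$ acts as a timer. He occupies $w_0$ for a long time, during which the ring comes to rest, and he leaves abruptly at a time $s_0$. Man $m_0$ does not return to $w_0$ until about $4s_0$.
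\item Suppose $w_i$ is left free during $[s,4s]$. Man $m_{i+1}$ moves to her at time $1.5s$, and the rival displaces him at time $3s$. By then her score for $m_{i+1}$ is $2s$, and the score of $w_{i+1}$ does not catch up until $6s$. So $w_{i+1}$ is left free during $[1.5s,6s]$, an interval of the same shape.
\item Because of the rival, the new interval does not depend on the exact end of the old one. Errors therefore do not accumulate, and the disturbance circles the ring forever.
\end{itemize}

\subsection{Performance of EXP in $\mathcal M(\theta)$}

We first fix a small absolute constant $\nu>0$, and then $K$ with $4.1\cdot1.4^{-K}\le\nu$. Finally, we take $\theta$ small enough for Lemma~\ref{lem:trigger}(b) and such that $8n4^K\theta\le\nu$. In particular, $5\theta\le\nu$ and $\epsilon\le\nu^2$.

\begin{lemma}\label{lem:timer}
On $\Omega$, there is a time $s_0\ge\tau/(8n\theta)$ such that $w_0$ is forced for $q_2$ on $(\tau,(1-5\theta)s_0]$ and excluded for him on $(s_0,\infty)$.
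\end{lemma}
\begin{proof}
Write $P=P_{q_1g_2}$. We have $Y_{q_2w_0}(t)=(1-\theta)t$ and $Y_{q_2w_0}(t)-Y_{q_2g_2}(t)=P(t)-\theta t$. For $\tau<t\le\tau'$, Lemma~\ref{lem:trigger}(a) gives $P(t)\ge\tau/(8n)\ge2\theta t$, so $w_0$ is forced.

Let $s^*=P(\tau')/\theta\ge\tau/(8n\theta)$. For $t\ge\tau'$, Lemma~\ref{lem:trigger}(b) gives
\[
\theta(s^*-t)\le P(t)-\theta t\le\theta(s^*-t)+\epsilon t.
\]
Thus $w_0$ is forced if $(1+2\theta)t\le s^*$, and excluded if $(1-3\theta)t\ge s^*$. Take $s_0=s^*/(1-3\theta)$ and note that $(1-5\theta)(1+2\theta)\le1-3\theta$.
\end{proof}

The next lemma is the core of the construction. It concerns sequences of proposals and makes no reference to EXP.

\begin{lemma}\label{lem:ring}
Consider any sequence of proposals that satisfies Lemma~\ref{lem:omega}(c) and the conclusion of Lemma~\ref{lem:timer}. There are times $s_1,s_2,\ldots$ with $1.4\le s_{j+1}/s_j\le1.6$ for all $j\ge0$ such that the following holds. Put $u_j=4^j\tau$ for $j<K$ and $u_j=4.1s_{j-K}$ for $j\ge K$. Then, for every $j\ge0$:
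\begin{itemize}
\item[(i)] on $(u_j,(1-\nu)s_j]$, woman $w_j$ is forced for $m_j$ (for $q_2$, if $j=0$);
\item[(ii)] on $(s_j,3.9s_j]$, woman $w_j$ is excluded for $m_j$.
\end{itemize}
\end{lemma}
\begin{proof}
In this proof, $O(\cdot)$ denotes a quantity of either sign whose implied constant is absolute. In particular, it does not depend on $j$, $K$, $\nu$ or $\theta$. The choice of constants and the bounds on $s_{j+1}/s_j$ ensure that $u_j\le\nu s_j$ for all $j$, and that $u_j\le\nu s_0$ for $j<K$.

Let $A_j(t)$ count the rounds up to $t$ in which no man ranked above $r_j$ proposes to $w_j$. Let $F_j(t)$ count those among them in which $r_j$ does not propose to her either. Then
\[
Y_{r_jw_j}=A_j,\qquad Y_{r_jh_j}=\tfrac23t,\qquad Y_{m_{j+1}w_j}=F_j,\qquad Y_{m_0g_3}=\tfrac14t.
\]
Write $Z_j=Y_{m_jw_j}$. If $j\not\equiv0$, then $Z_j(t)=t/3$. If $j\equiv0$, then $Z_j(t)=(t-P_{q_2w_0}(t))/3$, so Lemma~\ref{lem:timer} gives
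\begin{equation}\label{eq:Z}
Z_j(t)=\tfrac13(t-z)+O(\epsilon)t\quad\text{for } t\ge s_0,\qquad\text{where }(1-O(\nu))s_0\le z\le s_0
\end{equation}
and $z=P_{q_2w_0}(s_0)$.

We use induction on $j$. For $j=0$, statement (i) is Lemma~\ref{lem:timer}. For $t\in(s_0,3.9s_0]$, relation \eqref{eq:Z} gives $Z_0(t)\le(0.248+O(\nu))t<t/4-\epsilon t$, which is (ii). Now assume (i) and (ii) up to index $j$.

\smallskip\noindent\textbf{Step 1: The rival.}
By (i), $F_j(s_j)\le A_j(s_j)=O(\nu)s_j$. By (ii), and since $w_0$ is excluded for $q_2$ after $s_0$, the count $A_j$ grows in every typical round of $(s_j,3.9s_j]$. On this interval, therefore,
\[
A_j(t)=t-s_j+O(\nu)s_j,\qquad A_j(t)-\tfrac23t=\tfrac13t-s_j+O(\nu)s_j.
\]
So $w_j$ is excluded for $r_j$ from $s_j$ until $(3-O(\nu))s_j$, and forced for him from $(3+O(\nu))s_j$ until $3.9s_j$. She remains forced until $4.1s_j$, because there $A_j(t)\ge(2.9-O(\nu))s_j$ while $\frac23t<2.74s_j$. Hence
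\begin{align}
F_j(t)&=F_j(s_j)+t-s_j+O(\epsilon)s_j &&\text{on }[s_j,2s_j],\label{eq:F1}\\
F_j(t)&=\min\{t,3s_j\}-s_j+O(\nu)s_j &&\text{on }[s_j,4.1s_j].\label{eq:F2}
\end{align}

\smallskip\noindent\textbf{Step 2: The next man leaves.}
If $j+1\equiv0$, then $j\ge K-1$ and $s_0\le\nu s_j$. So in all cases, for $t\ge s_j$, the score $Z_{j+1}(t)$ equals $t/3$ minus a constant of size $O(\nu)s_j$, up to an error $O(\epsilon)t$. It exceeds every other score of $m_{j+1}$, except possibly $F_j$, by more than $\epsilon t$.

Let $G=F_j-Z_{j+1}$. By \eqref{eq:F1}, on $[s_j,2s_j]$ we have
\[
G(t)=\tfrac23(t-t^*)+O(\epsilon)s_j,\qquad t^*:=s_j-\tfrac32G(s_j)=(1.5+O(\nu))s_j.
\]
Define $s_{j+1}=(1+\nu/2)t^*$. Then
\begin{equation}\label{eq:ratio}
s_{j+1}=(1.5+O(\nu))s_j,
\end{equation}
which gives the required bounds on the ratio. Since $\epsilon\le\nu^2$, we get $G(t)<-\epsilon t$ on $(s_j,(1-\nu)s_{j+1}]$ and $G(t)>\epsilon t$ on $(s_{j+1},2s_j]$.

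On $[2s_j,3.9s_{j+1}]$, relation \eqref{eq:F2} and the monotonicity of $F_j$ give
\[
G(t)\ge\min\{t,3s_j\}-s_j-\tfrac13t-O(\nu)s_j\ge(0.05-O(\nu))s_j>\epsilon t.
\]
This proves (ii) for $j+1$, and it proves (i) for $j+1$ at times after $s_j$.

\smallskip\noindent\textbf{Step 3: He has not left earlier.}
Let $t\in(u_{j+1},s_j]$. Since $u_{j+1}\ge u_j$, statement (i) gives $F_j(t)\le F_j(u_j)+2\nu t$. We distinguish three cases.
\begin{itemize}
\item If $j+1<K$, then $F_j(u_j)\le u_j\le t/4$, while $Z_{j+1}(t)=t/3$.
\item If $j+1=K$, then $F_j(u_j)\le\nu s_0$. Since $t>4.1s_0$, relation \eqref{eq:Z} gives $Z_{j+1}(t)\ge(0.252-O(\epsilon))t$.
\item If $j\ge K$, then \eqref{eq:F2} at index $j-K$ gives $F_j(u_j)=(2+O(\nu))s_{j-K}$. By \eqref{eq:ratio}, $t>u_{j+1}=(6.15+O(\nu))s_{j-K}$. So $F_j(t)\le(0.326+O(\nu))t$. Also $Z_{j+1}(t)\ge(\frac13-O(\nu))t$, because $j+1\equiv0$ implies $t\ge s_K\ge s_0/\nu$.
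\end{itemize}
In each case, $Z_{j+1}(t)$ exceeds both $F_j(t)$ and $t/4$ by more than $\epsilon t$. So $w_{j+1}$ is forced for $m_{j+1}$, and the induction is complete.
\end{proof}

We can now state our main result.

\begin{theorem}\label{thm:cycle}
There is an absolute constant $n$ such that, for every $\beta\in(0,1]$ and all sufficiently small $\theta$, the following holds in the market $\mathcal M(\theta)$, which has a unique stable matching. If the men run EXP with any $\beta$-regular schedule, then with probability at least $1-p$,
\[
\liminf_{t\to\infty}X^t_{m_iw_i}=0\quad\text{and}\quad\limsup_{t\to\infty}X^t_{m_iw_i}=1\qquad\text{for every }i,
\]
and $\min_i\hat X^t_{m_iw_i}\to0$. Consequently,
\[
R(T)\ge(1-p-o(1))\,T.
\]
In particular, for each of the families (A) and (B), there is a fixed market in which the probability that EXP converges tends to zero as $\delta\to0$.
\end{theorem}
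\begin{proof}
Lemma~\ref{lem:ring} applies on $\Omega$, and $s_j\to\infty$. Each $w_i$ is forced for $m_i$ at arbitrarily late times and excluded for him at arbitrarily late times. Lemma~\ref{lem:omega}(b) and $\lambda(t)\to0$ give the two limits.

Since $s_{j+1}\le1.6s_j$, the intervals $(s_j,3.9s_j]$ cover $(s_0,\infty)$. For every $t>s_0$, therefore,
\[
\min_i\hat X^t_{m_iw_i}\le\lambda(t)+e^{-\epsilon/(2\lambda(t))}\longrightarrow0.
\]
Round $t$ is stable with probability at most $\E[\min_i\hat X^t_{m_iw_i}]$, which is at most $p+o(1)$ by bounded convergence. This gives the regret bound. The last claim follows because $p\to0$ as $\delta\to0$.
\end{proof}

\begin{remark}
Only the trigger uses the logit form of EXP. Once the timer has fired, Lemma~\ref{lem:ring} traps any learners, identical or not, who rarely choose an action whose cumulative reward is far behind. The theorem also covers the schedule $\eta_t=t^{-3/4}$, $\gamma_t=t^{-1/3}$ singled out in \cite{ES}. For it, $\tau=\lceil(4n\Delta)^{-4}\rceil$, so $p\to0$ as $\theta\to0$.
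\end{remark}

\section{Global Convergence with an Ordinal Loss}\label{sec:ordinal}

In this section, the market is arbitrary and the men receive waiting list feedback. We first assume that each man knows his own ranking, and we remove this assumption in Section~\ref{sec:unknown}.

\subsection{A Monotone Formulation}

For a profile $x=(x_m)_{m\in M}$ of probability distributions on $W$, define
\[
S_{mw}(x)=\sum_{m'>_wm}x_{m'w},\qquad D_{mw}(x)=\sum_{w'<_mw}x_{mw'},\qquad C_w(x)=\sum_mx_{mw}.
\]
The \emph{ordinal loss} is the linear map
\[
\ell_{mw}(x)=S_{mw}(x)-D_{mw}(x).
\]
The first term is the expected queue ahead of $m$ at $w$, which the feedback reveals without bias. The second is the probability that his own strategy picks a woman worse than $w$, which he can compute.

\begin{lemma}\label{lem:monotone}
For all profiles $x,y$ and every stable matching $\pi$:
\begin{itemize}
\item[(a)] $\langle\ell(x),x\rangle=\frac12\sum_w(C_w(x)-1)^2$ and $\langle\ell(x)-\ell(y),x-y\rangle=\frac12\sum_w(C_w(x)-C_w(y))^2$. In particular, $\ell$ is monotone.
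\item[(b)] $\sum_m\ell_{m\pi(m)}(x)\le0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $z$ be any real array. In $\langle\ell(z),z\rangle$, each product of two distinct entries with the same woman appears once with a plus sign. Each product of two distinct entries with the same man appears once with a minus sign. Hence
\[
\langle\ell(z),z\rangle=\tfrac12\sum_w\Big(\sum_mz_{mw}\Big)^2-\tfrac12\sum_m\Big(\sum_wz_{mw}\Big)^2.
\]
Taking $z=x$ and $z=x-y$ proves (a). For (b), a term $x_{m'w}$ occurs in $\sum_mS_{m\pi(m)}$ only if $w$ prefers $m'$ to her partner, and then it occurs once. Stability gives $w<_{m'}\pi(m')$, so the same term occurs in $D_{m'\pi(m')}$.
\end{proof}

To choose among the stable matchings, we add a small bias. Let $\rho_{mw}\in\{1,\ldots,n\}$ be the position of $w$ in the ranking of $m$, with $1$ the best. For $\omega\in(0,1]$, put $\ell^\omega=\ell+\omega\rho$ and
\[
g(x)=\langle\ell^\omega(x),x\rangle-\sum_m\min_w\ell^\omega_{mw}(x).
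\]
Let $\up(x)$ and $\dn(x)$ be the total probability that the men put on women whom they like more, respectively less, than their partners in $\pi^*$. Let $x^*$ be the indicator vector of $\pi^*$. Lemma~\ref{lem:monotone} gives
\begin{equation}\label{eq:minty}
g(x)\ge\langle\ell^\omega(x),x-x^*\rangle\ge\omega\langle\rho,x-x^*\rangle\ge\omega\big(\dn(x)-n\,\up(x)\big).
\end{equation}
The next lemma controls the remaining quantity $\up(x)$, with only a polynomial loss.

\begin{lemma}\label{lem:error}
Every profile $x$ satisfies $\up(x)\le3n^4\big(\omega+\sqrt{g(x)}\big)$.
\end{lemma}
\begin{proof}
Write $\chi=\sqrt{g(x)}$, $\zeta=n(\chi+\omega)$ and $v_m=\min_w\ell^\omega_{mw}(x)$. We may assume $n\chi<1$, since $\up(x)\le n$. Call a pair \emph{heavy} if $x_{mw}>\chi$. Every man has a heavy pair. Since $g(x)=\sum_{m,w}x_{mw}(\ell^\omega_{mw}-v_m)$, heavy pairs satisfy $\ell^\omega_{mw}\le v_m+\chi$.

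The worst heavy woman of $m$ has $D_{mw}\le(n-1)\chi$, so $v_m\ge-n\chi$. It follows that
\begin{equation}\label{eq:stab}
S_{mw}\ge D_{mw}-\zeta\qquad\text{for all }m,w.
\end{equation}
Lemma~\ref{lem:monotone}(b) gives $\sum_mv_m\le n^2\omega$, and hence $v_m\le n\zeta$ for every $m$. If $m$ is the worst heavy man of $w$, then
\begin{equation}\label{eq:cap}
C_w\le S_{mw}+x_{mw}+(n-1)\chi\le D_{mw}+x_{mw}+v_m+n\chi\le1+(n+1)\zeta.
\end{equation}
If $w$ has no heavy man, then $C_w\le n\chi<1$, so the final bound holds for her too.

Now run DA, one proposal at a time, and stop it between any two steps. Let $E_m$ be the mass that $x_m$ puts on the women who have rejected $m$ so far. If $w$ holds $m$, then $E_m=1-x_{mw}-D_{mw}$. The men whom $w$ has rejected rank below $m$. By \eqref{eq:stab} and \eqref{eq:cap}, the mass that they put on her is at most
\[
C_w-S_{mw}-x_{mw}\le E_m+(n+2)\zeta.
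\]
A woman who holds nobody has rejected nobody. Summing over the women gives
\[
\sum_mE_m\le\sum_{m\text{ held}}E_m+n(n+2)\zeta.
\]
So every free man has $E_m\le n(n+2)\zeta$. Each man is free just before his last proposal, and at that moment $E_m$ is his mass above $\pi^*(m)$. Therefore $\up(x)\le n^2(n+2)\zeta\le3n^4(\chi+\omega)$.
\end{proof}

\begin{remark}
For $\omega=0$, relations \eqref{eq:stab} and \eqref{eq:cap} show that $g(x)=0$ implies $\ell(x)\ge0$ and $C_w(x)=1$ for all $w$. The converse follows from Lemma~\ref{lem:monotone}(a). These constraints describe the convex hull of the stable matchings \cite{VV,Rothblum}, which is thus exactly the solution set of the monotone problem.
\end{remark}

\subsection{Arbitrary No-Regret Learners}

\begin{theorem}\label{thm:blackbox}
Let the men draw their proposals from mixed strategies $x^1,x^2,\ldots$ generated by arbitrary learning rules. Let $T\ge1$ be a bounded stopping time with mean $\bar T$, and suppose that
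\[
\E\sum_{t\le T}\Big(\langle\ell^\omega_m(x^t),x^t_m\rangle-\ell^\omega_{mw}(x^t)\Big)\le\mathcal R\qquad\text{for all }m,w.
\]
Then $\E\sum_{t\le T}\up(x^t)\le3n^4(\omega\bar T+\sqrt{n\mathcal R\bar T})$. Moreover, the expected number of rounds $t\le T$ in which the proposals differ from $\pi^*$ is at most
\[
6n^5\big(\omega\bar T+\sqrt{n\mathcal R\bar T}\big)+\frac{n\mathcal R}{\omega}.
\]
\end{theorem}
\begin{proof}
Let $\bar x=\E[\sum_{t\le T}x^t]/\bar T$. The map $\ell^\omega$ is affine, and $x\mapsto\langle\ell^\omega(x),x\rangle$ is convex on profiles by Lemma~\ref{lem:monotone}(a). Sum the hypothesis over the men, choosing for each the woman who minimizes $\ell^\omega_{mw}(\bar x)$. Jensen's inequality then gives $g(\bar x)\le n\mathcal R/\bar T$.

Since $\up$ is linear, Lemma~\ref{lem:error} gives the first claim. By \eqref{eq:minty},
\[
\up(\bar x)+\dn(\bar x)\le(n+1)\,\up(\bar x)+g(\bar x)/\omega.
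\]
Given the past, round $t$ differs from $\pi^*$ with probability at most $\up(x^t)+\dn(x^t)$. This gives the second claim.
\end{proof}

The hypothesis is the usual pseudo-regret guarantee of an adversarial bandit algorithm. A man who proposes to $w$ and finds $k$ men ahead of him feeds his algorithm the loss
\begin{equation}\label{eq:loss}
1+k-D_{mw}(x^t)+\omega\rho_{mw}\in[0,2n].
\end{equation}
Its conditional mean is $1+\ell^\omega_{mw}(x^t)$, and the constant $1$ does not affect regret. For example, EXP3 gives $\mathcal R=O(n\sqrt{nT\ln n})$ for a fixed horizon $T$ \cite{BC}. With $\omega=T^{-1/4}$, the men then play $\pi^*$ in all but $\mathrm{poly}(n)\,T^{3/4}$ rounds in expectation. They need not use the same algorithm or the same stepsizes.

\subsection{Unknown Preferences}\label{sec:unknown}

In Algorithm~\ref{alg:ord}, each man runs exponential weights on the loss \eqref{eq:loss}, ranking the women by optimistic estimates of their means. The algorithm needs neither $\Delta$ nor the horizon.

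\begin{algorithm}[t]
\caption{Ordinal EXP for Player $m$}\label{alg:ord}
\textbf{Input:} A confidence parameter $\delta\in(0,1)$. Start with $x^1_m$ uniform and $U_{mw}=2$ for all $w$.

\textbf{For} $t=1,2,\ldots$, let $N$ be the largest power of two not exceeding $t$. Set $\eta_t=N^{-7/12}$, $\omega_t=N^{-1/4}$ and $\phi_t=(t+1)^{-2}$, and do the following.
\begin{itemize}
\item Rank the women by $U_{mw}$, breaking ties in a fixed order. Use this ranking for $D$ and $\rho$.
\item Propose to a woman $w$ drawn from $x^t_m$. Let $\hat\ell_w$ be the loss \eqref{eq:loss} with $\omega=\omega_t$, divided by $x^t_{mw}$. Let $\hat\ell_{w'}=0$ for $w'\ne w$.
\item Let $\tilde x$ be the distribution proportional to $x^t_{mw'}e^{-\eta_t\hat\ell_{w'}}$, and set $x^{t+1}_{mw'}=(1-\phi_t)\tilde x_{w'}+\phi_t/n$ for all $w'$.
\item If $w$ has just accepted $m$ for the $2^j$th time, with average reward $\bar\mu$, replace $U_{mw}$ by $\min\{U_{mw},\bar\mu+d_j\}$, where
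\[
d_j=\sqrt{2^{-(j+1)}\ln\big(2n^2(j+1)(j+2)/\delta\big)}.
\]
\end{itemize}
\end{algorithm}

\begin{theorem}\label{thm:ordinal}
Suppose all men follow Algorithm~\ref{alg:ord} in an arbitrary market. There is an event $\Omega'$ of probability at least $1-\delta$ on which $x^t$ converges to a stable matching. For every $T\ge2$, the number $J_T$ of unstable rounds up to $T$ satisfies
\[
\E[J_T\mathbf 1_{\Omega'}]=O\Big(n^9T^{5/6}\log^2T+\frac{n^2}{\Delta^2}\log\frac{2n}{\delta\Delta}\Big).
\]
\end{theorem}
\begin{proof}
Let $\Omega'$ be the event that, for all $m,w,j$, the mean of the first $2^j$ reward samples of $(m,w)$ is within $d_j$ of $\mu_{mw}$. Hoeffding's inequality and a union bound give it probability at least $1-\delta$. Below we also remove a null set from it. On $\Omega'$ we always have $U_{mw}\ge\mu_{mw}$, and $U_{mw}\le\mu_{mw}+2d_j$ after $2^j$ acceptances.

Let $\E_t$ denote expectation given the history before round $t$. The estimates $\hat\ell$ are nonnegative and unbiased, and $\E_t\sum_wx^t_{mw}\hat\ell_w^2\le4n^3$. Use $e^{-y}\le1-y+y^2/2$ for $y\ge0$, together with $-\ln(1-\phi_t)\le2\phi_t$. This yields
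\begin{equation}\label{eq:step}
\E_t[-\ln x^{t+1}_{mw}]\le-\ln x^t_{mw}-\eta_t\big(\langle\ell^{\omega_t}_m(x^t),x^t_m\rangle-\ell^{\omega_t}_{mw}(x^t)\big)+2n^3\eta_t^2+2\phi_t,
\end{equation}
where $\ell^{\omega_t}$ is computed from the current estimated rankings.

\smallskip\noindent\textbf{Regret.}
An \emph{epoch} is a maximal interval inside a block $[N,2N)$, with $N$ a power of two, on which all estimated rankings are constant. Each $U_{mw}$ changes at most $1+\log_2T$ times by round $T$. So at most $(n^2+1)(1+\log_2T)$ epochs begin by then.

Condition on the history at the start of an epoch. Its length is a bounded stopping time, and $x^t_{mw}\ge1/(nt^2)$ always. Summing \eqref{eq:step} over the epoch verifies the hypothesis of Theorem~\ref{thm:blackbox}, for the market with the estimated rankings, with
\begin{equation}\label{eq:R}
\mathcal R=N^{7/12}\big(\ln(4nN^2)+2\big)+2n^3N^{5/12}=O\big(n^3N^{7/12}\ln(2N)\big).
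\end{equation}
Let $\pi$ be the man-optimal stable matching of that market. The epoch contains $O(n^7N^{5/6}\ln(2N))$ rounds different from $\pi$ in expectation. Summing over the epochs gives the first term of the bound.

It remains to count rounds in which $\pi$ is played although it has a true blocking pair $(m,w)$. This pair does not block for the estimated rankings. So, on $\Omega'$,
\[
U_{m\pi(m)}\ge U_{mw}\ge\mu_{mw}\ge\mu_{m\pi(m)}+\Delta.
\]
The pair $(m,\pi(m))$ receives a new sample in such a round. A pair can receive only $O(\Delta^{-2}\log\frac{2n}{\delta\Delta})$ samples before $2d_j<\Delta$. This gives the second term.

\smallskip\noindent\textbf{Convergence.}
Fix a power of two $t_0$ and a profile of rankings, with man-optimal stable matching $\pi$. Consider the modified process that uses these rankings from time $t_0$ on. Define $\up$ and $\dn$ with respect to them, and let $V_t=-\sum_m\ln x^t_{m\pi(m)}$. By \eqref{eq:step} and \eqref{eq:minty},
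\[
\E_tV_{t+1}\le V_t-\eta_t\omega_t\,\dn(x^t)+n\eta_t\omega_t\,\up(x^t)+2n^4\eta_t^2+2n\phi_t.
\]
Every block after $t_0$ is a single epoch. By Theorem~\ref{thm:blackbox} and \eqref{eq:R}, for fixed $n$,
\[
\E\sum_{N\le t<2N}\eta_t\omega_t\,\up(x^t)=N^{-5/6}\,O\big(N^{3/4}+N^{19/24}\sqrt{\ln(2N)}\big)=O\big(N^{-1/24}\sqrt{\ln(2N)}\big).
\]
This is summable over powers of two, and $\sum_t(\eta_t^2+\phi_t)<\infty$. By Lemma~\ref{lem:RS}, almost surely $V_t$ converges and $\sum_t\eta_t\omega_t(\up(x^t)+\dn(x^t))<\infty$. Since $\sum_t\eta_t\omega_t=\infty$, a subsequence of $x^t$ tends to $\pi$. The limit of $V_t$ is therefore zero, so $x^t\to\pi$. There are countably many choices of $t_0$ and rankings, so almost surely this holds for all of them.

On $\Omega'$, each $U_{mw}$ is nonincreasing, and it either is eventually constant or tends to $\mu_{mw}$. If two indices of a man have the same limit, at least one is eventually constant, because his means are distinct. In all cases their order is eventually fixed. Hence the actual process coincides with one of the modified processes, and $x^t\to\pi$ for the final rankings.

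By the conditional Borel--Cantelli lemma, every pair of $\pi$ is then matched infinitely often, so $U_{m\pi(m)}\to\mu_{m\pi(m)}$. If $m$ truly prefers $w$ to $\pi(m)$, then eventually $U_{mw}\ge\mu_{mw}>U_{m\pi(m)}$. A true blocking pair would thus also block for the final rankings. So $\pi$ is stable.
\end{proof}

\section{Conclusions}\label{sec:concl}

Exponential weights on cardinal rewards do not in general learn a stable matching, even when it is unique. In hierarchical markets they do, but may need exponential time. With waiting list feedback and an ordinal loss, the problem becomes monotone, and no-regret learning succeeds in every market in polynomial time. Several questions remain.
\begin{itemize}
\item Our positive results change both the loss and the feedback. Is there a loss computable from acceptances and rejections alone under which all no-regret learners converge?
\item Theorem~\ref{thm:cycle} covers regular schedules and uses a large constant $n$. We do not know the smallest market in which EXP cycles, or whether an irregular schedule tailored to the market can avoid the cycle.
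\item We have not optimized the exponents in Theorems~\ref{thm:blackbox} and~\ref{thm:ordinal}. Optimistic gradient methods may give faster rates on the monotone formulation.
\end{itemize}

\begin{thebibliography}{99}\small
\bibitem{ES} S. R. Etesami and R. Srikant, ``Decentralized and uncoordinated learning of stable matchings: A game-theoretic approach,'' arXiv:2407.21294, 2024.
\bibitem{GS} D. Gale and L. S. Shapley, ``College admissions and the stability of marriage,'' \emph{Amer. Math. Monthly}, vol. 69, 1962.
\bibitem{Knuth} D. E. Knuth, \emph{Mariages Stables}. Presses de l'Universit\'e de Montr\'eal, 1976.
\bibitem{RV} A. E. Roth and J. H. Vande Vate, ``Random paths to stability in two-sided matching,'' \emph{Econometrica}, vol. 58, 1990.
\bibitem{Ack} H. Ackermann, P. W. Goldberg, V. S. Mirrokni, H. R\"oglin, and B. V\"ocking, ``Uncoordinated two-sided matching markets,'' \emph{SIAM J. Comput.}, vol. 40, 2011.
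\bibitem{LMJ} L. T. Liu, H. Mania, and M. I. Jordan, ``Competing bandits in matching markets,'' in \emph{AISTATS}, 2020.
\bibitem{LRMJ} L. T. Liu, F. Ruan, H. Mania, and M. I. Jordan, ``Bandit learning in decentralized matching markets,'' \emph{J. Mach. Learn. Res.}, vol. 22, 2021.
\bibitem{KL} F. Kong and S. Li, ``Player-optimal stable regret for bandit learning in matching markets,'' in \emph{SODA}, 2023.
\bibitem{MMS} C. Maheshwari, E. Mazumdar, and S. Sastry, ``Decentralized, communication- and coordination-free learning in structured matching markets,'' arXiv:2206.02344, 2022.
\bibitem{SFM} V. Shah, B. L. Ferguson, and J. R. Marden, ``Learning optimal stable matches in decentralized markets with unknown preferences,'' arXiv:2409.04669, 2024.
\bibitem{CGZ} J. Chen, M. Gao, and Z. Zhang, ``Decentralized dynamic stable matching,'' arXiv:2610.41912, 2026.
\bibitem{Shapley} L. S. Shapley, ``Some topics in two-person games,'' in \emph{Advances in Game Theory}. Princeton University Press, 1964.
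\bibitem{GH} A. Gaunersdorfer and J. Hofbauer, ``Fictitious play, Shapley polygons, and the replicator equation,'' \emph{Games Econ. Behav.}, vol. 11, 1995.
\bibitem{BMSW} M. Braverman, J. Mao, J. Schneider, and S. M. Weinberg, ``Selling to a no-regret buyer,'' in \emph{EC}, 2018.
\bibitem{Kesten} O. Kesten, ``School choice with consent,'' \emph{Quart. J. Econ.}, vol. 125, 2010.
\bibitem{WXY} J. Wu, H. Xu, and F. Yao, ``Uncoupled bandit learning towards rationalizability: Benchmarks, barriers, and algorithms,'' arXiv:2111.05486, 2021.
\bibitem{VV} J. H. Vande Vate, ``Linear programming brings marital bliss,'' \emph{Oper. Res. Lett.}, vol. 8, 1989.
\bibitem{Rothblum} U. G. Rothblum, ``Characterization of stable matchings as extreme points of a polytope,'' \emph{Math. Program.}, vol. 54, 1992.
\bibitem{RRV} A. E. Roth, U. G. Rothblum, and J. H. Vande Vate, ``Stable matchings, optimal assignments, and linear programming,'' \emph{Math. Oper. Res.}, vol. 18, 1993.
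\bibitem{HW} M. Herbster and M. K. Warmuth, ``Tracking the best expert,'' \emph{Mach. Learn.}, vol. 32, 1998.
\bibitem{BC} S. Bubeck and N. Cesa-Bianchi, ``Regret analysis of stochastic and nonstochastic multi-armed bandit problems,'' \emph{Found. Trends Mach. Learn.}, vol. 5, 2012.
\bibitem{Freedman} D. A. Freedman, ``On tail probabilities for martingales,'' \emph{Ann. Probab.}, vol. 3, 1975.
\bibitem{RS} H. Robbins and D. Siegmund, ``A convergence theorem for non negative almost supermartingales and some applications,'' in \emph{Optimizing Methods in Statistics}. Academic Press, 1971.
\end{thebibliography}

\appendix
\section{Supplementary Materials and Omitted Proofs}

\subsection{Two Martingale Results}

\begin{lemma}[\cite{Freedman}]\label{lem:F}
Let $\xi_1,\ldots,\xi_N$ be martingale differences with $|\xi_s|\le u$ whose conditional variances sum to at most $V$. Then, for $y>0$,
\[
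\mathbb P\Big\{\max_{t\le N}\Big|\sum_{s\le t}\xi_s\Big|\ge y\Big\}\le2\exp\Big(-\frac{y^2}{2(V+uy)}\Big).
\]
\end{lemma}

\begin{lemma}[\cite{RS}]\label{lem:RS}
Let $V_t,a_t,b_t$ be nonnegative and determined by the history before round $t$. Suppose $\E_tV_{t+1}\le V_t-a_t+b_t$ and $\sum_tb_t<\infty$ almost surely. Then almost surely $V_t$ converges and $\sum_ta_t<\infty$.
\end{lemma}

\subsection{Proof of Lemma~\ref{lem:omega}}

Say that $w$ \emph{trails} for $m$ in round $t$ if $Y_{mw}(t-1)<\max_{w'}Y_{mw'}(t-1)-\epsilon t+1$. This is determined by the past. A woman who is excluded at time $t$ trails in round $t$, because each score grows by at most one per round. For $t>\tau$, let $I_t$ indicate that some man proposes to a trailing woman.

Consider the $2n^2$ processes inside the absolute values in (a), together with $\sum_{\tau<s\le t}(I_s-\E_sI_s)$. All are martingales. Their increments and conditional variances in round $t$ are at most $n/\gamma_t$, since $\hat X^t_{mw}\ge\gamma_t/n$.

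For $N=2^j\tau$, apply Lemma~\ref{lem:F} with $u=n/\gamma_N$, $V=Nu$ and $y=\kappa N/2$. Each martingale reaches $\kappa N/2$ in absolute value by time $N$ with probability at most $2\exp(-\kappa^2N\gamma_N/(12n))$. Let $\Omega$ be the event that this happens for no martingale and no $j$. A union bound gives $\mathbb P\{\Omega\}\ge1-p$. On $\Omega$, all the martingales are bounded by $\kappa\max\{t,\tau\}$, which proves (a).

For $t>\tau$, the estimated score of a trailing woman is behind the largest one by at least $\epsilon t-1-2\kappa t\ge\epsilon t/2$. So $X^t_{mw}\le e^{-\epsilon t\eta_t/2}\le e^{-\epsilon/(2\lambda(t))}$, which proves (b). Since $\lambda(t)\le4n\theta^3$ and $\theta\le c_0/n^2$,
\[
\E_tI_t\le n\gamma_t+n^2e^{-\epsilon/(2\lambda(t))}\le4n^2\theta^3+n^2e^{-1/(8n\theta)}\le\epsilon/2.
\]
Hence $\sum_{\tau<s\le t}I_s\le\epsilon t/2+\kappa t\le\epsilon t$. Every atypical round has $I_s=1$, so (c) follows. \hfill$\square$

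\subsection{Proof of Lemma~\ref{lem:trigger}}

We work on $\Omega$. The two relevant scores of $q_1$ are
\[
Y_{q_1g_1}(t)=t-P_{q_0g_1}(t),\qquad Y_{q_1g_2}(t)=(1-\Delta)t.
\]

(a) Let $\tau/2<t<\tau$. Exploration by $q_0$ gives $P_{q_0g_1}(t-1)\ge(t-1)\gamma_t/n-\kappa\tau$. Hence
\[
\hat L^{t-1}_{q_1g_1}-\hat L^{t-1}_{q_1g_2}\le\Delta t-\frac{t\gamma_t}n+3\kappa\tau+1\le2\Delta t-\frac{t\gamma_t}n.
\]
By the definition of $\tau$, either $\gamma_t>4n\Delta$ or $t\eta_t<1/(4n\Delta)$. In both cases, $\eta_t$ times the right side is at most $1/(2n)$. The unlisted women have smaller estimated scores than $g_2$. So $X^t_{q_1g_2}\ge e^{-1/(2n)}/n\ge1/(2n)$, and the same bound holds for $\hat X^t_{q_1g_2}$. Therefore
\[
P_{q_1g_2}(\tau)\ge\frac{\tau/2-1}{2n}-\kappa\tau\ge\frac\tau{8n}.
\]

(b) By regularity, $\lambda(t)\le\lambda_*:=8n\Delta\theta^{\beta/2}$ for all $t\ge\tau'$. Fix such a $t$. For $10\kappa\tau\le s\le t$,
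\[
\hat L^{s-1}_{q_0g_0}-\hat L^{s-1}_{q_0g_1}\ge0.9(s-1)-2\kappa\max\{s,\tau\}\ge s/2.
\]
Since $s\lambda(s)$ is nondecreasing, it follows that
\[
\hat X^s_{q_0g_1}\le\gamma_s+e^{-s\eta_s/2}\le3\lambda(s)\le3\lambda_*t/s.
\]
Summing over $s$ gives
\[
P_{q_0g_1}(t)\le11\kappa t+\sum_{s\le t}\min\Big\{1,\frac{3\lambda_*t}s\Big\}\le11\kappa t+3\lambda_*t\Big(1+\ln\frac1{3\lambda_*}\Big)\le\frac{\Delta t}3.
\]
The last inequality holds for small $\theta$, because $n\theta^{\beta/2}\ln(1/\theta)\to0$.

For $t>\tau'$ we conclude that $\hat L^{t-1}_{q_1g_1}-\hat L^{t-1}_{q_1g_2}\ge(\frac23\Delta-2\kappa)(t-1)\ge\Delta t/2$. For small $\theta$, this gives
\[
\hat X^t_{q_1g_2}\le\lambda_*+e^{-\Delta/(2\lambda_*)}=\lambda_*+\exp\big(-\theta^{-\beta/2}/(16n)\big)\le\epsilon/2.
\]
Thus $P_{q_1g_2}(t)-P_{q_1g_2}(\tau')\le\epsilon t/2+2\kappa t\le\epsilon t$. \hfill$\square$

\end{document}
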